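\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Fs}{F^{\mathrm s}}
\newcommand{\Fl}{F^{\mathrm{lcm}}}

\title[$k$-primitive sets]{The Second Term for $k$-Primitive Sets, Uniformly in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_k(n)$ be the largest size of a set of integers in $[2,n]$ none of which divides a product of at most $k$ others. We prove that
\[
 F_k(n)=\pi(n)+(c_k+o(1))\frac{n^{2/(k+1)}}{(\log n)^2}
\]
uniformly for $2\leq k\leq\log n/(2\log\log n)$. Here $c_k$ is the value of a fractional packing problem, and $c_k\to e^2$. Such a formula was known only for two factors, where it answers a question of Erd\H{o}s. The range of $k$ is asymptotically best possible. At its end the second term undergoes a phase transition, and we give an explicit asymptotic formula on the other side.
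\end{abstract}

\maketitle

\section{Introduction}

A set of integers greater than $1$ is \emph{$k$-primitive} if no member divides a product of at most $k$ distinct other members. Following \cite{CLP}, we call it \emph{strongly $k$-primitive} if this remains true when factors may be repeated, and \emph{lcm $k$-primitive} if no member divides the least common multiple of at most $k$ others. The largest sizes of such subsets of $[2,n]$ satisfy
\[
 \pi(n)\leq \Fs_k(n)\leq F_k(n)\leq \Fl_k(n).
\]
For two factors, Erd\H{o}s \cite{Erdos1938} showed that the excess over $\pi(n)$ has order $n^{2/3}/(\log n)^2$, and he asked for an asymptotic formula \cite{Erdos1969,Bloom793}. Chojecki \cite{Chojecki} recently found one for $\Fs_2$, with the constant $27/2$. For general $k$, the work of Chan, Gy\H{o}ri and S\'ark\"ozy \cite{CGS} and of Chan \cite{Chan} gave the order of magnitude. The best previous bounds are those of Pach and S\'andor \cite{PS}:
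\[
 0.2\,\frac{n^{2/(k+1)}}{(\log n)^2}\leq F_k(n)-\pi(n)\leq379.2\,\frac{n^{2/(k+1)}}{(\log n)^2}
 \qquad\text{for }k\leq\sqrt{\frac{\log n}{12\log\log n}}.
\]

We obtain an asymptotic formula for every $k$. To define its constant, let
\[
 \Omega_k=\{x\in(0,\infty)^{k+1}:x_1\cdots x_{k+1}\leq1\}.
\]
Call a Borel measure $\mu$ on $\Omega_k$ a \emph{packing} if
\begin{equation}\label{eq:packing}
 \sum_{i\ne j}\mu\{x:(x_i,x_j)\in B\}\leq\operatorname{area}(B)
\end{equation}
for all Borel sets $B\subseteq(0,\infty)^2$, the sum being over ordered pairs. Put
\[
 \kappa_k=\sup\{\mu(\Omega_k):\mu\text{ is a packing}\},\qquad c_k=(k+1)^2\kappa_k.
\]
A multiple of Lebesgue measure on the unit cube shows that $\kappa_k>0$. The two smallest coordinates of a point of $\Omega_k$ lie in the region $u\leq v$, $uv^k\leq1$, so $\kappa_k\leq\frac12+\frac1{k-1}$.

\begin{theorem}\label{thm:main}
As $n\to\infty$, uniformly for $2\leq k\leq\log n/(2\log\log n)$,
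\[
 F_k(n)=\pi(n)+(c_k+o(1))\frac{n^{2/(k+1)}}{(\log n)^2}.
\]
The same formula holds for $\Fs_k(n)$ and $\Fl_k(n)$. Moreover, $c_k\to e^2$ as $k\to\infty$.
\end{theorem}

Comparison with \cite{Chojecki} gives $c_2=27/2$. We have no closed form for $c_k$ when $k\geq3$, but finite linear programs approximate it to any prescribed accuracy (Remark~\ref{rem:LP}).

For larger $k$ the second term follows a different law. Put
\[
 Q=\frac{e\,n^{1/(k+1)}}{\log n},\qquad g(t)=\left(\frac t{1+t}\right)^{1+t}.
\]
The function $g$ increases from $0$ to $1/e$ on $(0,\infty)$, and $g(t)\sim t$ as $t\to0$.

\begin{theorem}\label{thm:transition}
Fix $\varepsilon>0$, let $n\to\infty$ and $k=k(n)\to\infty$, and write $R=F_k(n)-\pi(n)$.
\begin{enumerate}
\item[(i)] If $Q\leq(2/e-\varepsilon)k$, then $R=(2+o(1))kt+O(1)$, where $g(t)=Q/(2k)$.
\item[(ii)] If $Q\geq2k/e$, then $R/k\to\infty$.
\item[(iii)] If $Q\geq(1+\varepsilon)k$, then $(1-o(1))Q(Q-k)\leq R\leq(1+o(1))Q^2$.
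\end{enumerate}
\end{theorem}

Thus $R\sim Q^2$ when $Q/k\to\infty$, whereas $R=(1+o(1))Q+O(1)$ when $Q/k\to0$. The latter case includes all $k\geq(\frac12+\varepsilon)\log n/\log\log n$, so the factor $\frac12$ in Theorem~\ref{thm:main} cannot be increased. The two theorems leave the second term undetermined only when $2/e-o(1)\leq Q/k\leq O(1)$. There it passes from order $k$ to order $k^2$.

The upper bound in \cite{Chojecki} uses a multiplicative basis. This cannot give the constant for large $k$, since a basis of order $k$ has at least $\pi(n)+\frac k2n^{2/(k+1)}/(\log n)^2$ elements \cite{PS}. We work instead with divisors that belong to only one member of the set. They correspond to the own subsets of cover-free families \cite{EFF,FF}, and Pach and S\'andor also use them to reach a linear hypergraph on primes. Our main step is to replace each member by a divisor that is minimal subject to being hard to cover; critical sets of this kind were recently applied to cover-free families by Huang and Liu \cite{HL}. For fixed $k$ this gives a reduction to linear hypergraphs with a power saving. For growing $k$ it supplies enough private divisors for a weighted count of pairs.

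For the lower bound with $k$ fixed, we keep the logarithmic bins of \cite{Chojecki} and round a packing by Kahn's theorem \cite{Kahn}. Nearly perfect matchings play the same role for uniform cover-free families in \cite{FF}. For growing $k$ we use transversal designs, as in \cite{PS}, and cyclic difference families with unequal block sizes.

Throughout, $k\geq2$, logarithms are natural, and
\begin{equation}\label{eq:scale}
 m=k+1,\qquad y=n^{1/m},\qquad T=\frac y{\log y},\qquad S=\frac{n^{2/m}}{(\log n)^2}.
\end{equation}
Hence $T^2=m^2S$, $Q=eT/m$ and $Q^2=e^2S$. A family of sets is \emph{linear} if no two members have more than one common element. The prime number theorem is our only input on primes.

\section{The upper bound}

In this section $A\subseteq[2,n]$ is lcm $k$-primitive. A \emph{component} of an integer is a prime power that divides it exactly. A divisor of $a\in A$ is \emph{private} if it divides no other member of $A$, and \emph{shared} otherwise. Let $A'$ be the set of members all of whose components are shared.

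Fix $a\in A'$, and let $d$ be a product of components of $a$. A \emph{splitting} of $d$ is a factorisation into pairwise coprime shared factors greater than $1$. Let $\tau(d)$ be the least number of factors in a splitting, with $\tau(1)=0$, and call a splitting with $\tau(d)$ factors \emph{optimal}. The function $\tau$ depends on $a$ and is subadditive on coprime arguments. We shall use repeatedly that
\begin{equation}\label{eq:pairs}
 \text{the product of any two factors of an optimal splitting is private,}
\end{equation}
since otherwise those two factors could be merged.

\begin{lemma}[Critical divisor]\label{lem:critical}
We have $|A|\leq\pi(n)+|A'|$. Every $a\in A'$ satisfies $\tau(a)\geq m$ and has a divisor $a^*$, a product of components of $a$, such that $\tau(a^*)=m$ and each component of $a^*$ is a factor in some optimal splitting of $a^*$. If $A'\ne\emptyset$, then $y\geq m/e$.
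\end{lemma}

\begin{proof}
If a member has a private component $p^j$, then its $p$-adic valuation exceeds that of every other member. Sending it to $p$ gives an injection of $A\setminus A'$ into the primes up to $n$.

Let $a\in A'$. A splitting of $a$ with at most $k$ factors would show that $a$ divides the least common multiple of at most $k$ other members. Hence $\tau(a)\geq m$. Choose a minimal set of components of $a$ whose product $a^*$ has $\tau(a^*)\geq m$. For each component $u$ of $a^*$,
\[
 m\leq\tau(a^*)\leq\tau(a^*/u)+1\leq m.
\]
So $\tau(a^*)=m$, and adjoining $u$ to an optimal splitting of $a^*/u$ gives an optimal splitting of $a^*$. Finally, $a$ has at least $m$ distinct prime factors, so $n\geq m!\geq(m/e)^m$.
\end{proof}

Let $\pi^*(x)$ count the prime powers up to $x$. For $y\geq e$, the bound $\pi^*(x)\ll x/\max(1,\log x)$ gives
\begin{equation}\label{eq:Cheb}
 \pi^*(xy)\ll x\log(e/x)\,T\ll x^{2/3}T\quad(0<x\leq1),\qquad
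 \pi^*(xy)\ll xT\quad(x\geq1),
\end{equation}
with absolute constants. Also $\pi^*(xy)=(x+o(1))T$ for each fixed $x>0$ as $y\to\infty$.

\begin{lemma}[Tail]\label{lem:tail}
Let $y\geq e$ and $L\geq0$. The number of pairs of prime powers $(u,v)$ with $u\leq ye^{-L}$ and $uv^k\leq n$ is $O(e^{-L/6}T^2)$, with an absolute constant.
\end{lemma}

\begin{proof}
If $ye^{-j-1}<u\leq ye^{-j}$, then $v\leq ye^{(j+1)/k}\leq ye^{(j+1)/2}$. By \eqref{eq:Cheb} there are $O(e^{-2j/3}e^{j/2}T^2)$ such pairs. Sum over the integers $j\geq\lfloor L\rfloor$.
\end{proof}

These two lemmas suffice when $k$ is fixed.

\begin{proposition}\label{prop:upper-fixed}
For fixed $k$, we have $\Fl_k(n)\leq\pi(n)+(c_k+o(1))S$.
\end{proposition}

\begin{proof}
Let $a\in A'$, and suppose first that $a^*$ has more than $m$ components. Its smallest component $u$ is then at most $n^{1/(k+2)}$. Take an optimal splitting of $a^*$ that has $u$ as a factor, and let $b$ be the smallest of the other $k$ factors. Then $ub$ is private, and
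\[
 ub\leq u(n/u)^{1/k}\leq n^\theta,\qquad \theta=\frac{2k+1}{k(k+2)}<\frac2{k+1}.
\]
A private divisor determines its member, so there are at most $n^\theta=o(S)$ such $a$.

For every other $a\in A'$, the set $E_a$ of components of $a^*$ has size $m$ and forms an optimal splitting. By \eqref{eq:pairs}, the sets $E_a$ are distinct and form a linear family $\cH$. Each has product at most $n$. It remains to show that $|\cH|\leq(\kappa_k+o(1))T^2$.

The two smallest elements $u<v$ of a member of $\cH$ determine it, and they satisfy $u\leq y$ and $uv^k\leq n$. By Lemma~\ref{lem:tail}, $|\cH|=O(T^2)$. For the same reason, if we fix $L>0$, only $O(e^{-L/6}T^2)$ members have an element below $ye^{-L}$. The other members lie in $[ye^{-L},ye^{kL}]$. For each of these, say $\{u_1<\dots<u_m\}$, put mass $T^{-2}$ at $(u_1/y,\dots,u_m/y)$. This defines measures $\mu_n$ of bounded mass on a fixed compact subset of $\Omega_k$.

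Let $f\geq0$ be continuous with compact support in $(0,\infty)^2$. By linearity and the prime number theorem,
\[
 \sum_{i\ne j}\int f(x_i,x_j)\,d\mu_n\leq\frac1{T^2}\sum_{u,v}f\left(\frac uy,\frac vy\right)\longrightarrow\iint f,
\]
where $u$ and $v$ run over the prime powers. Every weak limit point of $(\mu_n)$ is therefore a packing. By compactness, $\limsup|\cH|/T^2\leq\kappa_k+O(e^{-L/6})$. Now let $L\to\infty$.
\end{proof}

For the rest of this section, $n\to\infty$ and $k\to\infty$. By Lemma~\ref{lem:critical} we may assume that $y\geq m/e$, so that $y\to\infty$. Call a component \emph{small} if it is at most $y^{3/5}$, and put
\[
 r=\frac m{(\log y)^2},\qquad \varphi_z(b)=\max\left(0,\log\frac{zy}b\right).
\]
The sum of $\varphi_z(u)$ over all prime powers $u$ is $\int_0^z\pi^*(xy)\,dx/x$. Hence \eqref{eq:Cheb} and dominated convergence give, for fixed $z>0$ and $0<\rho<1$,
\begin{equation}\label{eq:total}
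 \sum_u\varphi_z(u)=(z+o(1))T,\qquad
 \sum_{l\geq0}\sum_u\varphi_{z\rho^l}(u)=\left(\frac z{1-\rho}+o(1)\right)T.
\end{equation}
On the other hand, if $b_1\cdots b_j\leq n$, then
\begin{equation}\label{eq:member}
 \sum_{i=1}^j\varphi_z(b_i)\geq j\log z-(m-j)\log y.
\end{equation}

\begin{proposition}\label{prop:upper-large}
If $k\to\infty$, then $\Fl_k(n)\leq\pi(n)+(1+o(1))Q^2$.
\end{proposition}

\begin{proof}
We first discard the members $a\in A'$ for which $a^*$ has at least $r$ small components. For each such component $u$, take an optimal splitting $a^*=ub_1\cdots b_k$. Fewer than $4m/5$ of the $b_j$ exceed $y^{5/4}$. So for $m\geq10$ there are at least $m/10$ indices $j$ for which the private divisor $ub_j$ is at most $y^{37/20}$. An integer $d\leq y^{37/20}$ has at most $3\log y$ components, and $d=ub_j$ together with $u$ determines $j$. Thus $a$ has at least $rm/(30\log y)$ distinct private divisors up to $y^{37/20}$. The number of discarded members is at most
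\[
 \frac{30\,y^{37/20}(\log y)^3}{m^2}=o(Q^2).
\]

For each remaining $a$, fix an optimal splitting $a^*=b_1\cdots b_m$ with $b_1<\dots<b_m$. Let $E_a$ be the set of those $b_i$ that are prime powers, and write $\varphi=\varphi_e$. A factor $b_i\leq y^{6/5}$ outside $E_a$ has a small component, so there are fewer than $r$ such factors. Since $\varphi$ vanishes above $ey$ and is at most $1+\log y$, \eqref{eq:member} gives
\begin{equation}\label{eq:Phi}
 \Phi_a:=\sum_{u\in E_a}\varphi(u)\geq m-r(1+\log y)=(1-o(1))m.
\end{equation}

Next we arrange that $\varphi(u)\leq1+\sqrt m$ for all $u\in E_a$. This is automatic if $m>(\log y)^2$. If $m\leq(\log y)^2$, then $r\leq1$, so $a^*$ has no small component. As $b_1<b_2\leq n^{1/k}\leq y^{6/5}$, both $b_1$ and $b_2$ are prime powers. Their product is private, and $b_1b_2^k\leq n$. By Lemma~\ref{lem:tail}, the number of $a$ with $b_1\leq ye^{-\sqrt m}$ is $O(e^{-\sqrt m/6}T^2)=o(Q^2)$. Discarding these gives the required bound.

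Every member still left satisfies
\[
 \sum_{\substack{u,v\in E_a\\u\ne v}}\varphi(u)\varphi(v)\geq\Phi_a(\Phi_a-1-\sqrt m)\geq(1-o(1))m^2.
\]
By \eqref{eq:pairs}, each ordered pair $(u,v)$ occurs for at most one $a$. By \eqref{eq:total}, the total weight of all pairs is at most $(e^2+o(1))T^2=(1+o(1))m^2Q^2$. Hence $|A'|\leq(1+o(1))Q^2$.
\end{proof}

When $Q$ is smaller than $m$, it is more efficient to count pairs of members than pairs of prime powers. The result is a weighted form of Johnson's bound for constant-weight codes.

\begin{lemma}[Pairs of members]\label{lem:Johnson}
Suppose that $Q\leq m$. There is a set $A''\subseteq A'$ with $|A'\setminus A''|=o(Q)$ such that, for fixed $z\geq e$ and $0<\rho<1$, every nonnegative integer $M\leq|A''|$ satisfies
\begin{equation}\label{eq:Johnson}
 (\log z-o(1))Mm\leq\frac{M^2}2\log\frac1\rho+\left(\frac z{e(1-\rho)}+o(1)\right)mQ.
\end{equation}
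\end{lemma}

\begin{proof}
For $a\in A'$, let $a_0$ be the product of the small components of $a$. Put $A''=\{a\in A':\tau(a_0)\leq r\}$.

Consider a set $G\subseteq A'\setminus A''$ with $|G|\leq\lfloor r/2\rfloor+1$, and let $a\in G$. The small components of $a$ that divide some other member of $G$ can be grouped into at most $r/2$ shared factors. Each remaining small component is itself shared. Since $\tau(a_0)>r$, more than $r/2$ small components of $a$ divide no other member of $G$. These prime powers are different for different $a$, so
\[
 |G|\,r/2\leq y^{3/5}.
\]
Now $Q\leq m$ implies $y\leq m^{2+o(1)}$ and $r=m^{1-o(1)}$, whence $r^2/4>y^{3/5}$. Therefore $|G|=\lfloor r/2\rfloor+1$ is impossible, and we may take $G=A'\setminus A''$. This gives $|A'\setminus A''|\leq2y^{3/5}/r=o(Q)$.

If $a\in A''$, then $\tau(a/a_0)\geq m-r$. From an optimal splitting of $a/a_0$ select $j$ factors, where $m-r\leq j\leq m$. Let $E_a$ consist of the selected factors that are prime powers. The other selected factors exceed $y^{6/5}$, so $\varphi_z$ vanishes on them. By \eqref{eq:member},
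\[
 \sum_{u\in E_a}\varphi_z(u)\geq m\log z-r\log(zy)=(\log z-o(1))m.
\]
Take any $M$ members of $A''$, and let $d(u)$ count those with $u\in E_a$. By \eqref{eq:pairs} we have $|E_a\cap E_b|\leq1$ for $a\ne b$, so $\sum_u\binom{d(u)}2\leq M^2/2$. Apply the inequality $\varphi_z\leq l\log(1/\rho)+\varphi_{z\rho^l}$ for $0\leq l<d(u)$ to obtain
\[
 d(u)\varphi_z(u)\leq\binom{d(u)}2\log\frac1\rho+\sum_{l\geq0}\varphi_{z\rho^l}(u).
\]
Summing over $u$ and using \eqref{eq:total} with $T=mQ/e$ proves \eqref{eq:Johnson}.
\end{proof}

\begin{proposition}\label{prop:upper-sub}
Fix $t,\delta>0$, and let $k\to\infty$.
\begin{enumerate}
\item[(a)] If $Q\leq(2g(t)-\delta)m$, then $\Fl_k(n)\leq\pi(n)+(2t+o(1))m$.
\item[(b)] If $Q=o(m)$, then $\Fl_k(n)\leq\pi(n)+(1+o(1))Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), put $\rho=t/(1+t)$ and $z=e\rho^{-t}$. Note that
\begin{equation}\label{eq:g}
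 g(t)=t(1-\rho)\rho^t.
\end{equation}
If $|A''|\geq\lceil2tm\rceil$, then \eqref{eq:Johnson} with $M=\lceil2tm\rceil$ reduces to
\[
 (2t-o(1))m^2\leq\left(\frac t{g(t)}+o(1)\right)mQ.
\]
This contradicts the hypothesis for large $n$. So $|A''|<\lceil2tm\rceil$, and (a) follows from Lemmas~\ref{lem:critical} and \ref{lem:Johnson}.

In (b), the preceding argument applies to every $t>0$ and shows that $|A''|=o(m)$. Now \eqref{eq:Johnson} with $z=e$ and $M=|A''|$ gives $|A''|\leq((1-\rho)^{-1}+o(1))Q$ for each fixed $\rho\in(0,1)$. Let $\rho\to0$.
\end{proof}

\section{The lower bound}

All our examples come from linear families of sets of primes. Part (a) of the next lemma is the construction of \cite{Chojecki,PS}. Part (b) shows that primes of small degree need not be given up.

\begin{lemma}[Linear families]\label{lem:linear}
Let $\cH$ be a linear family of $m$-sets of primes, each with product at most $n$, and let $V$ be their union.
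\begin{enumerate}
\item[(a)] $\Fs_k(n)\geq\pi(n)-|V|+|\cH|$.
\item[(b)] If each $p\in V$ lies in at most $D$ members of $\cH$ and satisfies $p^{D+1}\leq n$, then $F_k(n)\geq\pi(n)+|\cH|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the products of the members of $\cH$ together with the primes up to $n$ outside $V$. For (b), add the numbers $p^{D+1}$ with $p\in V$. In both cases a prime outside $V$ divides no other element. For $E\in\cH$, each element other than the product of $E$ is divisible by at most one prime of $E$. Hence $k$ such elements, repeated or not, miss one of these $k+1$ primes. In (b), a product of distinct elements other than $p^{D+1}$ has $p$-adic valuation at most $D$.
\end{proof}

A \emph{fractional matching} of a hypergraph gives nonnegative weights to its edges so that the weight through each vertex is at most $1$. We use the following result.

\begin{theorem}[Kahn {\cite[Theorem 1.2]{Kahn}}]\label{thm:Kahn}
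For every $\ell$ and $\varepsilon>0$ there is a $\sigma>0$ with the following property. Suppose that a hypergraph with edges of size at most $\ell$ has a fractional matching of total weight $W$, in which the weight through any two distinct vertices is less than $\sigma$. Then it has a matching with at least $(1-\varepsilon)W$ edges.
\end{theorem}

\begin{proposition}\label{prop:lower-fixed}
For fixed $k$, we have $\Fs_k(n)\geq\pi(n)+(c_k-o(1))S$.
\end{proposition}

\begin{proof}
Fix $h>0$ and a packing $\mu$ with compact support in $(0,\infty)^m$. For $\alpha\in\Z$, let $I_\alpha=(e^{\alpha h},e^{(\alpha+1)h}]$ and let $\Delta_\alpha$ be its length. For $s\in\Z^m$, put $\mu_s=\mu(I_{s_1}\times\dots\times I_{s_m})$. Only finitely many $\mu_s$ are nonzero, and $\mu_s>0$ implies $s_1+\dots+s_m<0$. Condition \eqref{eq:packing} gives
\begin{equation}\label{eq:discrete}
 \sum_{i\ne j}\ \sum_{s:\,s_i=\alpha,\ s_j=\beta}\mu_s\leq\Delta_\alpha\Delta_\beta\qquad(\alpha,\beta\in\Z).
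\end{equation}
For each of the finitely many indices that occur, let $P_\alpha$ be the set of primes in $(ye^{(\alpha-1)h},ye^{\alpha h}]$. Then $|P_\alpha|=(e^{-h}+o(1))T\Delta_\alpha$. If $\mu_s>0$, every tuple in $P_{s_1}\times\dots\times P_{s_m}$ has product at most $n$. Give each such tuple with distinct entries the weight
\[
 \frac{e^{-3h}T^2\mu_s}{|P_{s_1}|\cdots|P_{s_m}|},
\]
and give an $m$-set the sum of the weights of its orderings. Tuples with a repeated entry form a proportion $O(1/T)$, so the total weight is $(e^{-3h}\mu(\Omega_k)+o(1))T^2$.

Form a hypergraph whose vertices are the unordered pairs of primes. Each weighted $m$-set contributes the edge consisting of its $\binom m2$ pairs. By \eqref{eq:discrete}, the weight through a vertex $\{p,q\}$ with $p\in P_\alpha$ and $q\in P_\beta$ is at most
\[
 \frac{e^{-3h}T^2\Delta_\alpha\Delta_\beta}{|P_\alpha||P_\beta|}=e^{-h}+o(1)<1.
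\]
Two distinct vertices involve at least three primes, so the weight through both is $O(1/T)$. Theorem~\ref{thm:Kahn} supplies a matching, that is, a linear family $\cH$ of $m$-sets, with
\[
 |\cH|\geq(e^{-3h}\mu(\Omega_k)-o(1))T^2.
\]
This family uses $O(T)=o(S)$ primes. Apply Lemma~\ref{lem:linear}(a). The proposition follows because $h$ may be arbitrarily small and, by inner regularity, $\mu(\Omega_k)$ may be arbitrarily close to $\kappa_k$.
\end{proof}

\begin{remark}\label{rem:LP}
Fix $h,L>0$. Let $\lambda$ be the maximum of $\sum_s\mu_s$ subject to \eqref{eq:discrete} and $\mu_s\geq0$, where $s$ runs over the vectors with negative sum for which every $I_{s_i}$ meets $[e^{-L},e^{kL}]$. This is a finite linear program, and
\[
 e^{-2h}\lambda\leq\kappa_k\leq\lambda+2e^{-L/2}.
\]
For the first inequality, spread mass $e^{-2h}\mu_s$ uniformly over $\prod_iI_{s_i-1}$; the result is a packing. For the second, note that a point of $\Omega_k$ outside $[e^{-L},e^{kL}]^m$ has its two smallest coordinates in the region $u<e^{-L}$, $uv^k\leq1$. This region has area at most $2e^{-L/2}$.
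\end{remark}

From now on $n\to\infty$ and $k\to\infty$. Let $p_i$ be the $i$th prime. Given a positive integer $M$, define the \emph{groups}
\[
 G_j=\{p_{(j-1)M+1},\dots,p_{jM}\}\qquad(1\leq j\leq2m),
\]
and label the primes of each group by the elements of $\Z/M\Z$.

\begin{lemma}[Size of a product]\label{lem:product}
Fix $H\geq0$ and $\delta\in(0,1)$, and suppose that $1\leq M\leq(1-\delta)e^HQ$. Let $d_1,\dots,d_{2m}$ be nonnegative integers with
\begin{equation}\label{eq:profile}
 \sum_jd_j=m,\qquad\sum_jd_j\log\frac jm\leq-(1+H)m+o(m).
\end{equation}
For large $n$, any set consisting of $d_j$ primes from $G_j$ for each $j$ has product at most $n$. Moreover, $y\to\infty$ and all primes in the groups are $O(y)$.
\end{lemma}

\begin{proof}
Since $Q\gg1$, we have $y\gg\log n$. Also $mM\leq(1-\delta)e^{1+H}y/\log y$, so $2mM\leq y$ for large $n$. The prime number theorem gives $p_i\leq(1+o(1))i\log J$, uniformly for $i\leq J$ as $J\to\infty$. Taking $J=2mM$, we obtain
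\[
 p_{jM}\leq(1+o(1))jM\log y\leq(1-\delta+o(1))e^{1+H}\frac jm\,y.
\]
By \eqref{eq:profile}, the product in question is at most $((1-\delta+o(1))y)^m\leq n$.
\end{proof}

\begin{proposition}\label{prop:lower-large}
Fix $\varepsilon>0$ and $\delta\in(0,1)$, and let $k\to\infty$.
\begin{enumerate}
\item[(a)] If $Q\geq(1+\varepsilon)k$, then $\Fs_k(n)\geq\pi(n)+(1-o(1))Q(Q-k)$.
\item[(b)] For large $n$, we have $F_k(n)\geq\pi(n)+\lfloor(1-\delta)Q\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Stirling's formula, \eqref{eq:profile} holds with $H=0$ when $d_j=1$ for $j\leq m$ and $d_j=0$ otherwise.

For (a), fix a small $\eta>0$ and choose a prime $M$ between $(1-2\eta)Q$ and $(1-\eta)Q$. Then $M\geq m$. For $\alpha,\beta\in\Z/M\Z$, form the set whose element in $G_j$ has label $\alpha+\beta j$, for $1\leq j\leq m$. Two distinct affine functions agree at most once, so these $M^2$ sets form a linear family on $mM$ primes. Lemmas~\ref{lem:product} and \ref{lem:linear}(a) give $\Fs_k(n)\geq\pi(n)+M(M-m)$. Now let $\eta\to0$.

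For (b), put $M=\lfloor(1-\delta)Q\rfloor$, which we may assume to be positive. For each label, take the primes with that label in $G_1,\dots,G_m$. These $M$ sets are disjoint, so Lemmas~\ref{lem:product} and \ref{lem:linear}(b) apply with $D=1$.
\end{proof}

Near the transition, small primes should be used several times. The proof of Lemma~\ref{lem:Johnson} suggests that the number of primes used more than $l$ times should decay geometrically in $l$. The last construction realises this profile.

\begin{proposition}\label{prop:lower-sub}
Fix $t,\delta>0$, and let $k\to\infty$. If $Q\geq(2g(t)+\delta)m$, then $F_k(n)\geq\pi(n)+\lfloor2tm\rfloor$ for large $n$.
\end{proposition}

\begin{proof}
Put $M=\lfloor2tm\rfloor$ and $\rho=t/(1+t)$. The geometric distribution $(1-\rho)\rho^l$ on $l\geq0$ has mean $t$. Its entropy is $-\log((1-\rho)\rho^t)$, which equals $\log(t/g(t))$ by \eqref{eq:g}. Let $w_0>\dots>w_{D-1}$ be this distribution conditioned on $l<D$, and put $H=-\sum_lw_l\log w_l$. Then $\sum_llw_l<t$. We fix $D$ so large that $2te^{-H}<2g(t)+\delta$. Thus $M\leq(1-\delta')e^HQ$ for some fixed $\delta'>0$.

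For $1\leq j\leq J=\lfloor w_0m\rfloor$, let $d_j$ be the number of $l<D$ with $j\leq w_lm$. Then $1\leq d_j\leq D$ and $m-D\leq\sum_jd_j\leq m$. For large $m$ we also have
\begin{align}
 \sum_jd_j(d_j-1)&=2\sum_ll\lfloor w_lm\rfloor\leq M,\label{eq:capacity}\\
 \sum_jd_j\log\frac jm&=\sum_l\sum_{j\leq w_lm}\log\frac jm=-(1+H)m+o(m).\label{eq:entropy}
\end{align}

We claim that, for all but $o(m)$ indices $j\leq J$, there are sets $B_j\subseteq\Z/M\Z$ of size $d_j$ such that all the differences $b-b'$, with $b\ne b'$ in the same $B_j$, are distinct. Form a hypergraph whose vertices are the indices $j\leq J$ and the classes $\pm x$ of nonzero residues. Consider each $d_j$-tuple of residues whose $d_j(d_j-1)$ differences are distinct and nonzero. It contributes weight $M^{-d_j}$ to the edge consisting of $j$ and the classes of these differences.

The weight through $j$ is at most $1$ and is $1-O(1/M)$. The weight through $\pm x$ is at most $\sum_jd_j(d_j-1)/M$, which is at most $1$ by \eqref{eq:capacity}. The weight through $j$ and $\pm x$ is $O(1/M)$. In a uniformly random tuple, the differences at two distinct unordered pairs of positions are independent and uniform. So the weight through two distinct classes is $O(J/M^2)=O(1/M)$. No edge contains two indices. Theorem~\ref{thm:Kahn} therefore gives a matching with $(1-o(1))J$ edges, which proves the claim.

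For the exceptional indices, and for $J<j\leq2m$, set $d_j=0$ and $B_j=\emptyset$. Then restore $\sum_jd_j=m$ by setting $d_j=1$ and $B_j=\{0\}$ for $o(m)$ indices $j\in(m,2m]$. These changes alter the sum in \eqref{eq:entropy} by $o(m)$, because $\sum_{j\leq N}\log(m/j)=o(m)$ whenever $N=o(m)$. Hence \eqref{eq:profile} holds.

For $x\in\Z/M\Z$, let $E_x$ consist of the primes of $G_j$ with labels in $x+B_j$, for all $j$. This is an $m$-set, and its product is at most $n$ by Lemma~\ref{lem:product}. A prime common to $E_x$ and $E_{x'}$, with $x\ne x'$, represents $x-x'$ as a difference within some $B_j$. There is at most one such representation, so the $M$ sets $E_x$ form a linear family. Each prime lies in at most $D$ of them and is $O(y)$, so its $(D+1)$th power is at most $y^m=n$. Lemma~\ref{lem:linear}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
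Part (iii) combines Propositions~\ref{prop:upper-large} and \ref{prop:lower-large}(a). Part (ii) follows from Proposition~\ref{prop:lower-sub}, since $g(t)<1/e$ for every $t$.

In part (i) the parameter $t$ is bounded, so we may pass to a subsequence on which $t\to t_0$. If $t_0>0$, apply Proposition~\ref{prop:upper-sub}(a) at fixed values above $t_0$ and Proposition~\ref{prop:lower-sub} at fixed values below $t_0$. This gives $R\sim2kt_0$. If $t_0=0$, then $Q=o(k)$ and $2kt\sim Q$. Propositions~\ref{prop:upper-sub}(b) and \ref{prop:lower-large}(b) then give $|R-Q|\leq o(Q)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper-fixed} and \ref{prop:lower-fixed} prove the formula for each fixed $k$ and all three functions. Suppose next that $k\to\infty$ with $k\leq\log n/(2\log\log n)$. Then $y\geq(1-o(1))(\log n)^2$, so $Q/k\to\infty$. By Propositions~\ref{prop:upper-large} and \ref{prop:lower-large}(a), all three functions equal
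\begin{equation}\label{eq:limit}
 \pi(n)+(e^2+o(1))S.
\end{equation}

For each $k$, choose $n_k$ so large that $k\leq\log n_k/(2\log\log n_k)$ and that $(F_k(n)-\pi(n))/S$ is within $1/k$ of $c_k$ at $n=n_k$. Applying \eqref{eq:limit} along this sequence shows that $c_k\to e^2$. Finally, any sequence of pairs $(k,n)$ in the stated range with $n\to\infty$ has a subsequence on which $k$ is constant or tends to infinity. The formula holds in both cases, so it holds uniformly.
\end{proof}

\end{document}
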